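\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbf{1}}
\begin{document}

\title{Probabilistic Cloning Requires a Minimum Amount of Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sekino showed that no positive map, even a probabilistic one, turns one copy of a phase-set state into two exactly uncorrelated outputs which both depend on the phase. In this paper we determine how much correlation is unavoidable, for any number $N$ of input copies and any success probability. We show that if the output stays within trace distance $\varepsilon$ of a continuous family of $(N+1)$-fold product states, whose factors separate two given phases by trace distances $D_k$, then $\varepsilon\ge 2\cdot4^{-(N+1)}D_1\cdots D_{N+1}$. The constant is optimal for every $N$. For any number $M>N$ of outputs with $D_k\ge D$, we find the least $\varepsilon$ up to constants in the exponent and the prefactor. It vanishes for large $N$ if and only if $MD^2/N^2$ does. We also classify the exactly uncorrelated outputs, and show that $4N+1$ phases always forbid uncorrelated cloning while $4N$ phases need not. The last fact disproves a conjecture of D'Ariano et al.\ on linearly dependent sets of states.
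\end{abstract}

\section{Introduction}

An unknown quantum state cannot be copied perfectly \cite{wz,dieks}, but its information can be spread over many imperfect copies \cite{bh,review}. These copies are in general correlated, and one may ask whether the correlation can be removed by accepting more noise. D'Ariano et al.\ \cite{dade} studied this question, called {\it uncorrelated cloning}, for the phase-set
\begin{equation}
|\phi\rangle=\sqrt q\,|0\rangle+\sqrt{1-q}\,e^{i\phi}|1\rangle\qquad(0\le\phi<2\pi)
\label{phase}
\end{equation}
with fixed $0<q<1$. They ruled it out by counting powers of $e^{\pm i\phi}$, and conjectured that it is impossible for linearly dependent sets of states in general. Sekino and Ishizaka \cite{seis} pointed out that a probabilistic map differs in that its success probability can depend on the input. Sekino \cite{sekino} then found that the power counting fails for such maps, and gave a linear and hermitian-preserving map producing two uncorrelated, $\phi$-dependent outputs from one copy. His main result is that no positive map does this.

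These results concern outputs which are exactly uncorrelated. They leave open whether postselection on a sufficiently rare event can make the correlation as small as one likes. The quantitative results known to us address other questions. Lemm and Wilde \cite{lw} gave entropic limits on deterministic cloning and broadcasting. The recent bounds of \cite{fanizza,jeon,hera} take copies of the input itself as the target. So does the work of Chiribella, Yang and Yao \cite{cyy}, who showed that postselection gives $M$ nearly perfect replicas of (\ref{phase}) from $N$ copies when $M\ll N^2$, and that this rate is optimal. In uncorrelated cloning no target is prescribed: the outputs may be mixed, unequal, non-covariant, and of any finite dimension.

In the present paper we treat this general problem. Suppose that a positive map acts on $N$ copies of $|\phi\rangle$, and that its normalized output is always within trace distance $\varepsilon$ of a continuous family $\tau_1(\phi)\otimes\cdots\otimes\tau_M(\phi)$ with $M>N$. The product of the marginals is one such family. Let $D_k$ be the trace distance between $\tau_k(\phi_0)$ and $\tau_k(\phi_1)$, for any two phases $\phi_0,\phi_1$. Our main result is
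\begin{equation}
\varepsilon\ \ge\ \frac{2}{4^{N+1}}\,D_1D_2\cdots D_{N+1},
\label{main}
\end{equation}
where the constant is the best possible for each $N$. The theorem of \cite{sekino} is the case $N=1$, $\varepsilon=0$. We next show that the infimum $\varepsilon_*$ of $\varepsilon$, under the condition $D_k\ge D$ for all $M$ outputs, satisfies
\begin{equation}
\frac12\left(1+\frac{N+1}{MD^2}\right)^{-11(N+1)}\le\ \varepsilon_*\ \le\ \sqrt2\left(1+\frac{N+1}{MD^2}\right)^{-(N+1)/8}
\label{trade}
\end{equation}
for all $M>N\ge1$ and $0<D\le1$.

Before deriving these bounds in Secs.~\ref{sec:main} and \ref{sec:trade}, we settle the exact case. Section~\ref{sec:exact} lists all product families obtainable from $N$ copies. Section~\ref{sec:finite} treats finite sets of phases and disproves the conjecture of \cite{dade}.

\section{Impossibility of exactly uncorrelated cloning in positive maps}\label{sec:exact}

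\subsection{Probabilistic maps on $N$ copies}

We first fix the setting and recall the earlier argument. By a {\it trigonometric polynomial of order $L$} we mean $\sum_{|m|\le L}W_me^{im\phi}$, with scalar or matrix coefficients, any of which may vanish. Unless it is identically zero, it has at most $2L$ zeros on the circle.

The input $R(\phi)=(|\phi\rangle\langle\phi|)^{\otimes N}$, with $N\ge1$, has order $N$. For a linear map $\Lambda$ into $M$ finite-dimensional systems, we write
\begin{equation}
\Lambda(\phi)=\Lambda(R(\phi)),\qquad P(\phi)=\Tr\,\Lambda(\phi),\qquad \rho(\phi)=\Lambda(\phi)/P(\phi),
\end{equation}
and denote the marginals of $\rho(\phi)$ by $\rho_k(\phi)$. Both $\Lambda(\phi)$ and $P(\phi)$ have order $N$. We always assume that $P$ is not identically zero, so that $\rho(\phi)$ is defined except at finitely many phases. A {\it quantum operation} is a completely positive, trace-non-increasing map. We call $\Lambda$ {\it uncorrelated} if
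\begin{equation}
\Lambda(\phi)=P(\phi)\,\rho_1(\phi)\otimes\cdots\otimes\rho_M(\phi)
\label{unc}
\end{equation}
whenever $P(\phi)\neq0$.

If $P$ is constant and $\Lambda$ is hermitian-preserving, each non-constant $\rho_k$ raises the order of the right-hand side by at least one. Hence at most $N$ outputs depend on $\phi$. This is the argument of \cite{dade}. It fails for non-constant $P$ \cite{sekino}, because the $\rho_k$ are then only rational functions of $z=e^{i\phi}$. We therefore use a degree which does not see the normalization.

\subsection{Degree of an output}

Let $\sigma(\phi)$ be a {\it rational family}, that is, a unit-trace matrix whose elements are rational functions of $z$. Clearing the denominators and dividing by the greatest common divisor of the elements, we obtain a matrix polynomial $A(z)$ with
\begin{equation}
\sigma=\frac{A(z)}{\Tr\,A(z)},\qquad A(z)\ne0\quad\text{for all }z\in\mathbb C.
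\label{reduced}
\end{equation}
If $c(z)$ is rational and $c(z)A(z)$ is a polynomial, then $c$ has no pole in $\mathbb C$, since $A$ vanishes nowhere. Thus every matrix polynomial proportional to $\sigma$ is a polynomial multiple of $A$. In particular $A$ is unique up to a constant. We define $\delta(\sigma)$ as the largest degree among the elements of $A$. It is zero exactly when $\sigma$ is constant.

Now assume (\ref{unc}), and let $A_k$ correspond to $\rho_k$. A tensor product of non-zero matrices is non-zero. Therefore $A_1\otimes\cdots\otimes A_M$ vanishes nowhere and has degree $\sum_k\delta(\rho_k)$. The non-zero polynomial $z^N\Lambda(\phi)$ is a multiple of it and has degree at most $2N$, so that
\begin{equation}
\sum_{k=1}^M\delta(\rho_k)\le2N.
\label{sum}
\end{equation}
Linearity alone thus allows at most $2N$ outputs to depend on $\phi$. This number is reached by applying the hermitian-preserving map of \cite{sekino} to each copy.

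\subsection{Positivity of the outputs}\label{sec:even}

We now show that $\delta=\delta(\sigma)$ is even if $\sigma(\phi)$ is a density matrix for all but finitely many $\phi$. Put $A^\sharp(z)=z^\delta A(1/\bar z)^\dagger$, which is a polynomial of degree at most $\delta$. Since $\sigma$ is hermitian on the circle, $A^\sharp$ is proportional to $\sigma$. Comparing degrees gives $A^\sharp=cA$ with a constant $c$, and comparing norms on the circle gives $|c|=1$. After multiplying $A$ by a square root of $c$, we have $A^\sharp=A$. This means that
\begin{equation}
H(\phi)=e^{-i\delta\phi/2}A(e^{i\phi})
\end{equation}
is hermitian for all real $\phi$.

From $H=(\Tr\,H)\sigma$ and $\|\sigma\|\le1$, where $\|\cdot\|$ is the operator norm, we get $\|H\|\le|\Tr\,H|$. By continuity this holds for all $\phi$. As $H$ never vanishes, the real function $\Tr\,H$ has a fixed sign, which we may take to be positive. But
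\begin{equation}
\Tr\,H(\phi+2\pi)=(-1)^\delta\,\Tr\,H(\phi),
\end{equation}
and so $\delta$ is even. We also see that $\sigma=H/\Tr\,H$ extends continuously to the whole circle.

Moreover, $H$ is a positive semidefinite trigonometric polynomial of order $\delta/2$. By Appendix~\ref{app:real}, a quantum operation produces $\sigma(\phi)$ from $\delta/2$ copies, with non-zero probability at every phase. By (\ref{sum}) with $M=1$, fewer copies do not suffice. Together with (\ref{sum}) for general $M$, this gives the following classification.

{\it A family of product states $\rho_1(\phi)\otimes\cdots\otimes\rho_M(\phi)$ is obtainable from $N$ copies by a positive map if and only if each $\rho_k$ is rational and $\sum_k\delta(\rho_k)/2\le N$. It is then also obtainable by giving $\delta(\rho_k)/2$ of the copies to the $k$-th output and applying separate quantum operations. In particular, at most $N$ outputs depend on $\phi$.}

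For a single pure qubit output, the equality of the number of copies with the degree of a rational function is known for quantum Bernoulli factories \cite{jzs,hoch}.

\section{Possibility of uncorrelated cloning for linearly dependent sets}\label{sec:finite}

\subsection{Sets of $4N+1$ phases}

Suppose that the output of a positive map is a multiple of a product state at $4N+1$ distinct phases. Let $\Lambda_{1\cdots k}(\phi)$ and $\Lambda_k(\phi)$ be the partial traces of $\Lambda(\phi)$ onto the indicated systems. At those phases we have
\begin{equation}
P(\phi)\,\Lambda_{1\cdots k}(\phi)=\Lambda_{1\cdots k-1}(\phi)\otimes\Lambda_k(\phi)\qquad(2\le k\le M),
\end{equation}
which is the ``anomalous relation'' of \cite{sekino}. Both sides have order $2N$, so they agree for all $\phi$. Induction on $k$ gives (\ref{unc}), and Sec.~\ref{sec:exact} applies. Hence {\it on any set of at least $4N+1$ phases, at most $N$ uncorrelated outputs depend on the input}.

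\subsection{Counterexamples}

The number $4N+1$ cannot be lowered. Take the $4N$ phases $(2j+1)\pi/(4N)$ with $0\le j<4N$, and the observable
\begin{equation}
C=\frac{(|0\rangle\langle1|)^{\otimes N}+(|1\rangle\langle0|)^{\otimes N}}{\sqrt2\,[q(1-q)]^{N/2}}.
\end{equation}
Its expectation $\Tr[CR(\phi)]=\sqrt2\cos N\phi$ equals $\pm1$ at these phases, and both signs occur. For $x\in\{\pm1\}^M$ define
\begin{equation}
\Pi_x=\frac{\id+C}{2}\prod_{k=1}^M\frac{1+\eta x_k}{2}+\frac{\id-C}{2}\prod_{k=1}^M\frac{1-\eta x_k}{2}.
\end{equation}
These operators sum to $\id$ and tend to $2^{-M}\id$ as $\eta\to0$. They therefore form a measurement for small $\eta>0$. We perform it and write $x_k$ into the $k$-th output. At each of the chosen phases the output distribution is the product $\prod_k(1\pm\eta x_k)/2$, with the sign of $\cos N\phi$.

Thus {\it $4N$ equally spaced phases can be cloned deterministically into arbitrarily many uncorrelated outputs, all depending on the input}. The $4N$ operators $R(\phi)$ lie in a space of dimension $2N+1$, and the vectors $|\phi\rangle^{\otimes N}$ in one of dimension $N+1$. The set is linearly dependent in either sense, so the conjecture of \cite{dade} is false.

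Two further examples with $N=1$ and $M=2$ exclude natural modifications of the conjecture. Let $X,Y,Z$ be the Pauli matrices, let $(r_1,r_2,r_3)$ be the input Bloch vector, and let $a,b=\pm1$ be the two output bits.

First, each output can depend injectively on the input. For the four states $(\pm1,0,0)$ and $(0,\pm1,0)$, use the measurement
\begin{equation}
\Pi_{ab}=\frac14\Bigl[\Bigl(1+\frac{ab}{16}\Bigr)\id+\frac a4(X+2Y)+\frac b4\Bigl(X+\frac Y2\Bigr)\Bigr].
\end{equation}
It is positive because the traceless part of the bracket has norm at most $\sqrt{41}/8<15/16$. On these states, each of $f=r_1+2r_2$ and $g=r_1+r_2/2$ takes four different values, while $fg=1$. The output distribution is therefore $(1+af/4)(1+bg/4)/4$.

Second, the set can be a continuous curve. The pure states with $r_3=r_1r_2$ form the closed curve $(1+r_1^2)(1+r_2^2)=2$. The operators $\Pi_{ab}=(\id+aX/2+bY/2+abZ/4)/4$ form a measurement, and on this curve they give $(1+ar_1/2)(1+br_2/2)/4$.

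\section{Impossibility of nearly uncorrelated cloning in positive maps}\label{sec:main}

We return to the full phase-set and derive (\ref{main}). From here on $n=N+1$, and $d(\sigma,\sigma')=\frac12\|\sigma-\sigma'\|_1$ is the trace distance. Let $\Lambda$ be a positive map, and let $\tau(\phi)=\tau_1(\phi)\otimes\cdots\otimes\tau_M(\phi)$ be any family of product states which is continuous on the circle. Fix two phases $\phi_0,\phi_1$ and put
\begin{equation}
\varepsilon=\sup_{\phi:\,P(\phi)>0}d\bigl(\rho(\phi),\tau(\phi)\bigr),\qquad D_k=d\bigl(\tau_k(\phi_0),\tau_k(\phi_1)\bigr).
\label{defs}
\end{equation}
The choice $\tau_k=\rho_k$ is allowed, since the marginals extend continuously by Sec.~\ref{sec:even}. Let $E_k$ project onto the positive part of $\tau_k(\phi_1)-\tau_k(\phi_0)$. Then
\begin{equation}
p_k(\phi)=\Tr[E_k\tau_k(\phi)]\qquad\text{satisfies}\qquad p_k(\phi_1)-p_k(\phi_0)=D_k.
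\label{pk}
\end{equation}

\subsection{Sign changes of expectation values}\label{sec:sign}

Dividing by $P(\phi)$ changes the size of an expectation value but not its sign. We can therefore use the classical alternation argument of de la Vall\'ee Poussin \cite{cheney}. A related link between postselection and rational approximation is used in query complexity \cite{mdw}.

Let $O$ be hermitian. Suppose that at $2n$ phases in cyclic order, $\Tr[O\tau(\phi)]$ is alternately $\ge a$ and $\le-a$, where $a>0$. We claim that
\begin{equation}
\sup_{\phi:\,P(\phi)>0}\bigl|\Tr[O(\rho(\phi)-\tau(\phi))]\bigr|\ge a.
\label{alt}
\end{equation}
Assume that the supremum is $b<a$. Since $\tau$ is continuous and $P$ has finitely many zeros, we can move the $2n$ phases slightly so that $P>0$ at each, while $\Tr[O\tau]$ is alternately $>b$ and $<-b$. Then $\Tr[O\Lambda(\phi)]=P(\phi)\Tr[O\rho(\phi)]$ alternates strictly in sign at these phases. It is a non-zero trigonometric polynomial of order $N$ with at least $2N+2$ zeros, which is a contradiction.

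\subsection{Construction of an oscillating observable}\label{sec:cheb}

A partial trace does not increase $d$, so we may assume $M=n$. We may also assume that all $D_k>0$. The observables
\begin{equation}
S_k=\frac{2}{D_k}\bigl(E_k-p_k(\phi_0)\id\bigr)-\id
\end{equation}
have continuous expectations $y_k(\phi)=\Tr[S_k\tau_k(\phi)]$, with $y_k(\phi_0)=-1$ and $y_k(\phi_1)=1$. The difficulty is that nothing else is known about the $y_k$. They need not be equal or monotone, and they may leave $[-1,1]$.

Let $T_n(\cos\theta)=\cos n\theta$ be the Chebyshev polynomial. Its leading coefficient is $2^{n-1}$, and its zeros $c_1,\dots,c_n$ lie in $(-1,1)$. Averaging over all permutations $\pi$ of the zeros, we define its polarization
\begin{equation}
B(y_1,\dots,y_n)=\frac{2^{n-1}}{n!}\sum_\pi\prod_{k=1}^n\bigl(y_k-c_{\pi(k)}\bigr).
\label{B}
\end{equation}
Appendix~\ref{app:path} proves the following property. {\it Every continuous path in $\mathbb R^n$ from $(-1,\dots,-1)$ to $(1,\dots,1)$ passes in order through points $y^{(0)},\dots,y^{(n)}$, the first and last being its endpoints, such that}
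\begin{equation}
(-1)^{n-j}B(y^{(j)})\ge1\qquad(0\le j\le n).
\label{path}
\end{equation}

Now take the observable
\begin{equation}
O=\frac{2^{n-1}}{n!}\sum_\pi\bigotimes_{k=1}^n\bigl(S_k-c_{\pi(k)}\id\bigr).
\end{equation}
Since $\tau$ is a product, $\Tr[O\tau(\phi)]=B(y_1(\phi),\dots,y_n(\phi))$. There are two arcs from $\phi_0$ to $\phi_1$, and (\ref{path}) gives $n-1$ interior phases on each. With $\phi_0$ and $\phi_1$ these make $2n$ phases at which the sign alternates cyclically. Hence (\ref{alt}) holds with $a=1$.

It remains to bound the size of $O$. For $c\in[-1,1]$, the number $\gamma=p_k(\phi_0)+D_k(1+c)/2$ lies in $[0,1]$ by (\ref{pk}), and
\begin{equation}
S_k-c\id=\frac{2}{D_k}\bigl[(1-\gamma)E_k-\gamma(\id-E_k)\bigr].
\end{equation}
The absolute values of the two coefficients in the bracket add up to one. For $x\in\{0,1\}^n$, let $E^x$ be the product projector whose $k$-th factor is $E_k$ if $x_k=1$ and $\id-E_k$ otherwise. Expanding the tensor products gives
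\begin{equation}
O=\sum_xb_xE^x,\qquad\sum_x|b_x|\le2^{n-1}\prod_{k=1}^n\frac2{D_k}=\frac{4^n}{2D_1\cdots D_n}.
\end{equation}
Inserting this into (\ref{alt}), we obtain
\begin{equation}
\varepsilon\ \ge\ \Delta\equiv\sup_{\phi:\,P(\phi)>0}\max_x\bigl|\Tr[E^x(\rho(\phi)-\tau(\phi))]\bigr|\ \ge\ \frac{2}{4^n}D_1\cdots D_n.
\label{strong}
\end{equation}

Therefore {\it the bound} (\ref{main}) {\it holds for every positive map, whatever its success probability, and the deviation already appears in the probability of a single outcome of local two-valued measurements}.

This contains the exact impossibility. A non-constant rational family $\rho_k$ returns to $\rho_k(\phi_0)$ at only finitely many phases. So if $n$ marginals depend on $\phi$, some $\phi_1$ makes all their $D_k$ positive.

\subsection{Optimality of the constant}\label{sec:opt}

In both examples below the outputs are $n$ qubits, $\phi_0=\pi$ and $\phi_1=0$.

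For the second inequality in (\ref{strong}), choose any $0<D_k\le1/2$ and put
\begin{equation}
\tau_k(\phi)=\frac{\id+D_k\cos\phi\,Z}{2},\qquad\rho(\phi)=\tau(\phi)-\frac2{4^n}D_1\cdots D_n\cos(n\phi)\,Z^{\otimes n}.
\end{equation}
Since $\cos^n\phi-2^{1-n}\cos n\phi$ has order $N$, so does $\rho$. The eigenvalues of $\tau$ are at least $2^{-n}\prod_k(1-D_k)\ge2^{-n}\prod_kD_k$, so $\rho$ is positive. By Appendix~\ref{app:real} it is the output of a quantum operation. Its marginals are the $\tau_k$, because $n\ge2$, and $\Delta=2\cdot4^{-n}D_1\cdots D_n$ exactly.

For the trace distance, let $t>0$ and $w(\phi)=t(3+\cos\phi)/2$, and put
\begin{equation}
\tau_k=\frac{\mathrm{diag}(1,w)}{1+w},\qquad W=\mathrm{diag}(1,w)^{\otimes n}-\frac{2t^n}{4^n}\cos(n\phi)\,(|1\rangle\langle1|)^{\otimes n}.
\end{equation}
The only element of the tensor power which is not of order $N$ is $w^n$, and the subtraction removes its highest harmonic. Since $w\ge t$, the matrix $W$ is positive. Hence $\rho=W/\Tr\,W$ is the output of a quantum operation.

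The matrices $W$ and $\mathrm{diag}(1,w)^{\otimes n}$ differ in one diagonal element, by at most $2t^n/4^n$, and the larger one has trace at least $1$. Thus one of $\rho,\tau$ is a mixture of the other with $(|1\rangle\langle1|)^{\otimes n}$, the latter having weight at most $2t^n/4^n$. So $\varepsilon\le2t^n/4^n$. On the other hand $D_k=t/[(1+t)(1+2t)]$, and
\begin{equation}
\frac{\varepsilon}{D_1\cdots D_n}\le\frac2{4^n}(1+t)^n(1+2t)^n\longrightarrow\frac{2}{4^n}\qquad(t\to0).
\end{equation}
Hence {\it for no $N$ can the constant in} (\ref{main}) {\it be increased, even for completely positive maps}.

\section{General analysis for many outputs}\label{sec:trade}

We now let $M\ge n$ be arbitrary and require $D_k\ge D$ for all $k$, where $0<D\le1$. Let $\varepsilon_*$ be the infimum of $\varepsilon$ in (\ref{defs}) over all quantum operations, continuous product families and pairs of phases which meet this requirement. We derive (\ref{trade}) in terms of
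\begin{equation}
\xi=\frac{n}{MD^2}.
\end{equation}

\subsection{Lower bound}

For $0\le\omega\le\pi/4$, consider the unitary operators $U_k=e^{i\omega}E_k+e^{-i\omega}(\id-E_k)$. The expectation $\Tr[U_k\tau_k]=\cos\omega+i(2p_k-1)\sin\omega$ has modulus at least $\cos\omega$. Its argument is $\arctan[(2p_k-1)\tan\omega]$, whose derivative with respect to $p_k$ is at least $2\tan\omega/(1+\tan^2\omega)=\sin2\omega$.

For a set $G$ of $m$ outputs, write $\prod_{k\in G}\Tr[U_k\tau_k(\phi)]=g(\phi)=|g(\phi)|e^{i\Theta(\phi)}$, where $\Theta$ is the sum of these arguments. Then $\Theta$ is continuous on the circle, and by (\ref{pk})
\begin{equation}
|g(\phi)|\ge\cos^m\omega,\qquad\Theta(\phi_1)-\Theta(\phi_0)\ge mD\sin2\omega.
\label{g}
\end{equation}
We distinguish two cases according to the size of $\xi$.

\subsubsection*{Case 1}

Suppose that $\xi\le1/\pi$. Then $s=\pi n/(MD)\le1$, and we choose $\omega$ with $\sin2\omega=s$. Let $G$ contain all $M$ outputs, and let $O$ be the hermitian part of $e^{-i\Theta(\phi_0)}U_1\otimes\cdots\otimes U_M$. Then $\|O\|\le1$ and
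\begin{equation}
\Tr[O\tau(\phi)]=|g(\phi)|\cos[\Theta(\phi)-\Theta(\phi_0)].
\end{equation}
By (\ref{g}), $\Theta$ gains at least $n\pi$ along each arc from $\phi_0$ to $\phi_1$. On one arc, take the phases where $\Theta-\Theta(\phi_0)$ first equals $0,\pi,\dots,n\pi$. On the other, take those where it first equals $\pi,\dots,(n-1)\pi$. These $2n$ phases give (\ref{alt}) with $a=\cos^M\omega$, and hence $2\varepsilon\ge\cos^M\omega$.

Since $\cos^2\omega=(1+\sqrt{1-s^2})/2\ge1-s^2/2\ge2^{-s^2}$ and $Ms^2=\pi^2n\xi$, we obtain
\begin{equation}
\varepsilon\ge\frac12\exp\Bigl(-\frac{\pi^2\ln2}{2}\,n\xi\Bigr)\ge\frac12(1+\xi)^{-5n}.
\label{case1}
\end{equation}
The last step uses $(\pi^2\ln2)/2<3.5$ and $\ln(1+\xi)\ge\xi/(1+\xi)\ge3\xi/4$.

\subsubsection*{Case 2}

Suppose that $\xi>1/\pi$. We form $n$ disjoint groups of $m=\lfloor M/n\rfloor$ outputs and discard the rest. Since $M/(2n)\le m\le M/n$,
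\begin{equation}
\frac1{2\xi}\le mD^2\le\frac1\xi<\pi.
\label{m}
\end{equation}
Fix a group $G$. The difference $\Theta(\phi_1)-\Theta(\phi_0)$ is continuous in $\omega$ and vanishes at $\omega=0$. At $\tan\omega=1/\sqrt m$ it is at least $2m\sqrt m\,D/(m+1)\ge D\sqrt m$ by (\ref{g}). It therefore equals $D\sqrt m$ for some $\omega$ with $\tan\omega\le1/\sqrt m$. For that $\omega$ we have $|g|\ge(1+1/m)^{-m/2}\ge e^{-1/2}$.

As $g$ is the expectation of a unitary operator, the trace distance $D_G$ between the states of the group at $\phi_0$ and $\phi_1$ satisfies
\begin{equation}
D_G\ge\frac12|g(\phi_1)-g(\phi_0)|\ge e^{-1/2}\sin\frac{D\sqrt m}{2}\ge\frac{D\sqrt m}{\pi\sqrt e}.
\end{equation}
We now regard each group as one output and apply (\ref{main}). With (\ref{m}) this gives
\begin{equation}
\varepsilon\ge2\left(\frac{mD^2}{16\pi^2e}\right)^{n/2}\ge2\,(32\pi^2e\,\xi)^{-n/2}\ge2\,(1+\xi)^{-11n}.
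\label{case2}
\end{equation}
The last step uses $32\pi^2e\,\xi\le(1+\xi)^{22}$. At $\xi=1/\pi$ the left side is below $274$ and the right side is above $400$, and $(1+\xi)^{22}/\xi$ increases for $\xi\ge1/21$.

The bounds (\ref{case1}) and (\ref{case2}) prove the left inequality of (\ref{trade}), in fact for all positive maps.

\subsection{Upper bound}

Here we adapt the spectral truncation behind super-replication \cite{cyy} to weakly distinguishable outputs. Choose $0<\nu\le1/2$ with $4\nu(1-\nu)=D^2$, and let every $\tau_k(\phi)$ be the pure state $\sqrt{1-\nu}\,|0\rangle+\sqrt\nu\,e^{i\phi}|1\rangle$. At opposite phases the overlap is $1-2\nu$, so $D_k=D$. The product state is
\begin{equation}
\sum_{j=0}^M\sqrt{\Pr(J=j)}\,e^{ij\phi}|M,j\rangle,
\end{equation}
where $|M,j\rangle$ is the normalized symmetric state with $j$ ones, and $J$ is binomial with mean $M\nu$ and variance $v=MD^2/4$.

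Keep only the terms with $M\nu-n/2\le j<M\nu+n/2$. This window contains $n$ consecutive integers, at least one of them in $[0,M]$. The unnormalized density matrix of the truncated vector is thus non-zero and has order $N$, and Appendix~\ref{app:real} applies. After normalization, its squared overlap with $\tau(\phi)$ is the probability of the window. Hence $\varepsilon^2\le\Pr(|J-M\nu|\ge n/2)$.

Bennett's inequality \cite{bennett} concerns a sum of independent centered variables, each bounded in modulus by $1$, with total variance $v$. It states that the sum has modulus at least $uv$ with probability at most $2e^{-vh(u)}$, where $h(u)=(1+u)\ln(1+u)-u$. From $\ln(1+u)\ge2u/(2+u)$ we have $h(u)\ge(u/2)\ln(1+u)$. Taking $uv=n/2$, that is, $u=2\xi$, we find
\begin{equation}
\varepsilon^2\le2(1+2\xi)^{-n/4}.
\end{equation}
This proves the right inequality of (\ref{trade}).

Finally, $(\ln2)\min(n,n\xi)\le n\ln(1+\xi)\le n\xi$. Therefore {\it as $N\to\infty$, with $M>N$ and $D$ depending arbitrarily on $N$, the quantity $\varepsilon_*$ tends to zero if and only if $MD^2/N^2$ tends to zero}.

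\section{Discussion and conclusion}

The impossibility of probabilistic uncorrelated cloning was established in \cite{sekino} for one copy and exactly uncorrelated outputs. We have shown that it is a special case of the inequality (\ref{main}), which holds for any number of copies with an optimal constant. The success probability does not enter this inequality, so no postselection can evade it. For many outputs, (\ref{trade}) shows that the quadratic limit found for replicas in \cite{cyy} governs all continuous product families, with $MD^2$ in place of $M$.

Our analysis also explains the role of negative probability. Linearity gives the outputs a total degree of at most $2N$, and positivity forces each degree to be even. Giving up positivity therefore exactly doubles the possible number of uncorrelated, input-dependent outputs.

The lower bounds use only that the input is a family of states of order $N$ in $\phi$. They therefore hold for $N$ copies of $e^{i\phi\Pi}\varrho\,e^{-i\phi\Pi}$, with any state $\varrho$ and projector $\Pi$. They also hold for $N$ copies of $\varrho_0\cos^2(\phi/2)+\varrho_1\sin^2(\phi/2)$, with any two states $\varrho_0,\varrho_1$. Since any two pure states lie on a common phase-set, they apply as well to machines designed for all pure states of a finite-dimensional system.

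Some questions remain open. The constants $11$ and $1/8$ in (\ref{trade}) have not been optimized. The bound on $\Delta$ is attained for all $D_k\le1/2$, but we have shown that the bound on $\varepsilon$ is approached only as $D_k\to0$. The exact value of $\varepsilon_*$ at fixed $D$ is thus undetermined. Finally, our constructions make no attempt to maximize the success probability.

\appendix
\section*{Appendix}

\section{Realization by quantum operations}\label{app:real}

Let $W(\phi)$ be a matrix trigonometric polynomial of order $L$ which is positive semidefinite for all $\phi$. The matrix Fej\'er--Riesz theorem \cite{rosenblum} states that
\begin{equation}
W(\phi)=Q(\phi)Q(\phi)^\dagger,\qquad Q(\phi)=\sum_{m=0}^LQ_me^{im\phi},
\end{equation}
for some square matrices $Q_m$. Since $0<q<1$, we have $|\phi\rangle^{\otimes L}=\sum_{m=0}^L\beta_me^{im\phi}|L,m\rangle$ with all $\beta_m>0$. For an orthonormal basis $\{|e_j\rangle\}$ of the output space, define
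\begin{equation}
K_j=\sqrt\kappa\sum_{m=0}^L\beta_m^{-1}Q_m|e_j\rangle\langle L,m|.
\end{equation}
Then $K_j|\phi\rangle^{\otimes L}=\sqrt\kappa\,Q(\phi)|e_j\rangle$, and $\sum_jK_j^\dagger K_j\le\id$ for small $\kappa>0$. Hence {\it the quantum operation with Kraus operators $K_j$ maps $L$ copies of $|\phi\rangle$ to $\kappa W(\phi)$}.

\section{Oscillation of $B$ along a path}\label{app:path}

We prove (\ref{path}). We use the Grace--Walsh--Szeg\H{o} theorem \cite{rs} in the following form. {\it If a polynomial $B$ is symmetric and of degree at most one in each variable, and $\zeta_1,\dots,\zeta_n$ lie in an open half-plane, then $B(\zeta_1,\dots,\zeta_n)=B(\zeta,\dots,\zeta)$ for some $\zeta$ in that half-plane.} The polynomial (\ref{B}) is of this type, and $B(\zeta,\dots,\zeta)=T_n(\zeta)$.

For $y\in\mathbb R^n$ put
\begin{equation}
F_y(t)=B(y_1+t,\dots,y_n+t).
\end{equation}
This is a real polynomial of degree $n$ with leading coefficient $2^{n-1}$. If $F_y(t)=\pm1$ for a non-real $t$, the theorem gives a non-real $\zeta$ with $T_n(\zeta)=\pm1$. This is impossible, because $\cos n\theta=\pm1$ forces $\theta$ to be real. So both $F_y-1$ and $F_y+1$ have only real zeros.

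By Rolle's theorem, $F_y'$ then has only real zeros $t_1(y)\le\dots\le t_{n-1}(y)$. They depend continuously on $y$, since the leading coefficient is fixed. Fix $j$, put $s=(-1)^{n-j}$, and let $u_1\le\dots\le u_n$ be the zeros of $F_y-s$. These interlace with the zeros of the derivative, so $u_j\le t_j\le u_{j+1}$. In
\begin{equation}
F_y(t_j)-s=2^{n-1}\prod_{i=1}^n(t_j-u_i),
\end{equation}
the first $j$ factors are non-negative and the other $n-j$ are non-positive. Thus $s(F_y(t_j)-s)\ge0$, that is,
\begin{equation}
(-1)^{n-j}F_y\bigl(t_j(y)\bigr)\ge1\qquad(1\le j\le n-1).
\label{crit}
\end{equation}
Consecutive critical values have opposite signs, and so $t_1(y)<\dots<t_{n-1}(y)$ for every $y$.

At $y=(-1,\dots,-1)$ we have $F_y(t)=T_n(t-1)$. All $t_j$ are then positive, because the critical points of $T_n$ lie in $(-1,1)$. At $y=(1,\dots,1)$ we have $F_y(t)=T_n(t+1)$, and all $t_j$ are negative. Along a continuous path between these points, let $y^{(j)}$ be the point where $t_j$ first vanishes. Up to and including that moment $t_{j+1}>t_j\ge0$, so $y^{(j+1)}$ comes strictly later.

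Since $B(y^{(j)})=F_{y^{(j)}}(0)$, the inequality (\ref{crit}) gives (\ref{path}) for $1\le j\le n-1$. The cases $j=0$ and $j=n$ follow from $T_n(-1)=(-1)^n$ and $T_n(1)=1$.

\end{document}
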